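\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\title[A short proof of a nonlocal $\Gamma$-limsup estimate]{A short proof of the $\Gamma$-limsup estimate for the nonlocal approximation of the Willmore functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $\Gamma$-limsup estimate of Chan, Freguglia and Inversi for the sum of the fractional Allen--Cahn energy and the squared $L^2$-norm of its first variation, for all $s\in[3/4,1)$ and with the same constants. We trap the transition layer between two copies of a planar layer, translated in the normal direction by quadratic forms. The argument applies directly to $C^2$ sets. It needs neither an expansion of the kernel in Fermi coordinates nor any decay of the higher derivatives of the optimal profile.
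\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$. The Willmore energy of a $C^2$ hypersurface $\Sigma\subset\R^d$ in an open set $\Omega$ is
\[
\mathcal W(\Sigma,\Omega)=\int_{\Sigma\cap\Omega}H_\Sigma^2\,d\Hd,
\]
where $H_\Sigma$ is the sum of the principal curvatures. The Allen--Cahn energies approximate the perimeter \cite{MM77}, so one expects their first variations to approximate $H_\Sigma$, and thereby $\mathcal W$. The corresponding $\Gamma$-limsup inequality is due to Bellettini and Paolini \cite{BP93}. R\"oger and Sch\"atzle \cite{RS06} proved the matching lower bound for $d=2,3$.

We consider the fractional version of this problem. Let $W\in C^3(\R)$ be even and nonnegative, with $\{W=0\}=\{\pm1\}$ and $W''(\pm1)>0$. Let $s\in[3/4,1)$, and let
\[
K(h)=\frac{\gamma_{d,s}}{|h|^{d+2s}},\qquad \gamma_{d,s}=s\,2^{2s}\pi^{-d/2}\,\frac{\Gamma(\frac{d+2s}{2})}{\Gamma(1-s)},
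\]
be the kernel of $(-\Delta)^s$. Put $\ell_\e=1$ if $s>3/4$ and $\ell_\e=\abs{\log\e}$ if $s=3/4$, and define
\begin{align*}
\F_{s,\e}(u,\Omega)&=\frac{\e^{2s-1}}{4}\iint_{(\R^d\times\R^d)\setminus(\Omega^c\times\Omega^c)}|u(x)-u(x')|^2K(x-x')\,dx\,dx'+\int_\Omega\frac{W(u)}{\e}\,dx,\\
\G_{s,\e}(u,\Omega)&=\frac1{\e\,\ell_\e}\int_\Omega\Big(\e^{2s-1}(-\Delta)^su+\frac{W'(u)}{\e}\Big)^2dx,
\end{align*}
with $\G_{s,\e}(u,\Omega)=+\infty$ unless $u\in L^\infty(\R^d)\cap C^2(\Omega)$. We write $\chi_E$ for the function equal to $1$ on $E$ and to $-1$ on $E^c$.

Savin and Valdinoci \cite{SV12} showed that $\F_{s,\e}$ Gamma-converges to $c_\star\Per$, for a constant $c_\star$ recalled in \eqref{eq:cstar}. To introduce the second constant, let $w$ be the one-dimensional optimal profile (Section~\ref{ss:profile}) and set
\begin{equation}\label{eq:kappa}
b=\frac{\gamma_{1,s}}{2(2s-1)},\qquad
\eta(z)=\int_\R\frac{w'(z+t)}{|t|^{2s-1}}\,dt,\qquad
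\kappa_\star=\begin{cases}b^2\int_\R\eta^2\,dz& \text{if } s>3/4,\\ 8b^2& \text{if } s=3/4.\end{cases}
\end{equation}
The following is the main result of Chan, Freguglia and Inversi \cite[Theorem 1.1]{CFI24}, with their value of $\kappa_\star$.

\begin{theorem}\label{thm:main}
Let $s\in[3/4,1)$, and let $E,\Omega\subset\R^d$ be bounded open sets with $\partial E\in C^2$ and $\partial\Omega\in C^1$. Then $\kappa_\star\in(0,\infty)$ and
\begin{equation}\label{eq:main}
\Gamma(L^1_{\rm loc}(\R^d))\text{-}\limsup_{\e\to0^+}\,(\F_{s,\e}+\G_{s,\e})(\chi_E,\Omega)\le c_\star\Per(E,\Omega)+\kappa_\star\mathcal W(\partial E,\Omega).
\end{equation}
\end{theorem}

The left-hand side of \eqref{eq:main} is the infimum of $\limsup_{\e\to0^+}(\F_{s,\e}+\G_{s,\e})(u_\e,\Omega)$ over all families $u_\e\to\chi_E$ in $L^1_{\rm loc}(\R^d)$. Our purpose is to give a simpler proof of this theorem. We begin by comparing it with earlier work.

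a) The proof in \cite{CFI24} has three long components: an expansion of $(-\Delta)^s$ in Fermi coordinates around a $C^3$ surface, a decay estimate for $w''$ obtained from the fractional heat kernel, and an approximation of $E$ by smooth sets transversal to $\partial\Omega$. The expansion was later adapted in \cite{CDFIV25} to $s<3/4$, where no curvature term survives in the $\Gamma$-limit. We use none of the three results. Apart from textbook facts, we quote only the basic properties of $w$ from \cite{PSV13} and the definition of $c_\star$ from \cite{SV12}.

b) As in \cite{BP93,SV12,CFI24}, the recovery family is $u_\e=w(\beta/\e)$, with $\beta$ a truncated signed distance. Subtracting the tangent planar layer from $u_\e$, which gives identity \eqref{eq:identity} below, is an idea of Imbert and Souganidis \cite{IS09}, developed by Patrizi and Vaughan \cite{PV24}. For smooth surfaces, these authors combine it with a Taylor expansion of the distance to find the limit of an average against $w'$. Such an average does not control the $L^2$-norm that appears in $\G_{s,\e}$. Moving $E$ along a field transversal to $\partial\Omega$ is an idea from \cite[Section 2]{CFI24}, of which we need only the first step.

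c) Our expansion, Proposition~\ref{p:expansion}, is less precise than \cite[Theorem 4.1]{CFI24}, because the error may contain a small multiple of the leading term. This costs nothing in \eqref{eq:main}, and it allows us to work with $C^2$ sets.

The simplification comes from one observation. Along a normal line the signed distance is affine and its gradient is constant. If we move from a point at distance $z$ by $t$ in the normal direction and by $\xi$ in a tangential one, the distance therefore lies between $z+t+Q_-(\xi)$ and $z+t+Q_+(\xi)$, where $Q_\pm$ are two nearby quadratic forms that \emph{do not depend on $t$}. Since $w$ is increasing, $u_\e$ is trapped between the two corresponding layers. For these, a translation in $t$ transfers the shift from the profile to the kernel, which changes only by a factor close to $1$. The mean curvature then appears through the second moments of $K$.

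Section~\ref{s:tools} contains the preliminaries. The expansion is proved in Section~\ref{s:expansion}, the constant $\kappa_\star$ is treated in Section~\ref{s:constant}, and Theorem~\ref{thm:main} is proved in Section~\ref{s:proof}.

\section{Tools}\label{s:tools}

\subsection{Notation}
We write $\Sigma=\partial E$ and $H=H_\Sigma$, and $N$ is the inner unit normal to $E$. The open $\rho$-neighbourhoods of $\Sigma$ and $\Omega$ are $\Sigma_\rho$ and $\Omega_\rho$. Throughout, $\e\in(0,1)$. Constants $C$ and $O(\cdot)$ depend only on $d,s,W,E,\Omega$. Constants $C_\rho$ and $O_\rho(\cdot)$ may also depend on $\rho$.

\subsection{The fractional Laplacian}
For bounded $u\in C^2(\R^d)$,
\[
(-\Delta)^su(x)=\mathrm{P.V.}\!\int_{\R^d}\big(u(x)-u(x+h)\big)K(h)\,dh=\frac12\int_{\R^d}\big(2u(x)-u(x+h)-u(x-h)\big)K(h)\,dh.
\]
Write $h=(\xi,t)\in\R^{d-1}\times\R$. For $t\ne0$ we have
\begin{equation}\label{eq:moments}
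\int_{\R^{d-1}}K(\xi,t)\,d\xi=\gamma_{1,s}|t|^{-1-2s},\qquad
\int_{\R^{d-1}}\xi_i\xi_jK(\xi,t)\,d\xi=2b\,\delta_{ij}|t|^{1-2s}.
\end{equation}
The first formula follows by scaling from the Beta integral
\[
\int_{\R^{d-1}}(1+|\xi|^2)^{-\frac{d+2s}2}\,d\xi=\pi^{\frac{d-1}2}\,\frac{\Gamma(\frac{1+2s}2)}{\Gamma(\frac{d+2s}2)}=\frac{\gamma_{1,s}}{\gamma_{d,s}}.
\]
By symmetry, the second integral in \eqref{eq:moments} equals $\delta_{ij}I$ for some $I=I(t)$. Since $\partial_{\xi_1}(|h|^2K)=-(d+2s-2)\xi_1K$, an integration by parts gives
\[
(d+2s-2)I=\int_{\R^{d-1}}|h|^2K\,d\xi=(d-1)I+\gamma_{1,s}|t|^{1-2s},
\]
that is, $I=2b|t|^{1-2s}$.

\subsection{The optimal profile}\label{ss:profile}
By \cite[Theorem 2]{PSV13}, the problem
\[
(-\partial_{zz})^sw+W'(w)=0,\qquad w(0)=0,\qquad w(\pm\infty)=\pm1
\]
has a unique increasing solution. It belongs to $C^2(\R)$ and satisfies
\begin{equation}\label{eq:decay}
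0\le w'(z)\le C(1+|z|)^{-1-2s},\qquad 1-|w(z)|\le C(1+|z|)^{-2s}.
\end{equation}
(The kernels in \cite{PSV13,SV12} carry a different constant, which amounts to multiplying $W$ by a constant.) As $W$ and $W'$ vanish at $\pm1$, it follows that
\begin{equation}\label{eq:decayW}
W(w(z))+|W'(w(z))|\le C(1+|z|)^{-2s}.
\end{equation}
We set $w_\e(z)=w(z/\e)$.

The constant of Savin and Valdinoci is the energy per unit area of the planar layer \cite[Section 4]{SV12}:
\begin{equation}\label{eq:cstar}
c_\star=\lim_{R\to\infty}\frac{\F_{s,1}(w(x_d),B_R)}{|B^{d-1}_R|},
\end{equation}
where $B^{d-1}_R$ is the ball of radius $R$ in $\R^{d-1}$. Consider the one-dimensional energy density
\[
f(z)=\frac{\gamma_{1,s}}4\int_\R\frac{|w(z+t)-w(z)|^2}{|t|^{1+2s}}\,dt+W(w(z)).
\]
Keeping only the pairs in $B_R\times\R^d$ and using \eqref{eq:moments}, we get $\F_{s,1}(w(x_d),B_R)\ge\int_{B_R}f(x_d)\,dx$. We divide by $|B_R^{d-1}|$ and let $R\to\infty$. By monotone convergence,
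\begin{equation}\label{eq:fc}
\int_\R f\,dz\le c_\star.
\end{equation}

\subsection{Distance function}\label{ss:distance}
Let $\dist_\Sigma$ be the signed distance from $\Sigma$, positive in $E$. We recall the following facts, see \cite[Section 14.6]{GT01}. There is $\delta>0$ such that $\dist_\Sigma\in C^2(\Sigma_{3\delta})$ and $(y,z)\mapsto y+zN(y)$ is a $C^1$ diffeomorphism of $\Sigma\times(-3\delta,3\delta)$ onto $\Sigma_{3\delta}$, with Jacobian $1+O(|z|)$. Moreover,
\begin{equation}\label{eq:normal}
\dist_\Sigma(y+zN(y))=z,\qquad\nabla\dist_\Sigma(y+zN(y))=N(y),
\end{equation}
and the restriction of $\nabla^2\dist_\Sigma(y)$ to $T_y\Sigma$ has trace $-H(y)$. In particular, for $\rho\le\delta$ and any Borel function $g\ge0$,
\begin{equation}\label{eq:tube}
\frac1\e\int_{\Omega_\rho\cap\Sigma_\rho}g\,dx\le(1+C\rho)\int_{\Sigma\cap\Omega_{2\rho}}\int_{-\rho/\e}^{\rho/\e}g(y+\e zN(y))\,dz\,d\Hd(y).
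\end{equation}

Fix a smooth $\psi\colon\R\to\R$ with $0\le\psi'\le1$, $\psi(z)=z$ for $|z|\le\delta$, and $\psi'(z)=0$ for $|z|\ge2\delta$. Define
\[
\beta=\psi\circ\dist_\Sigma,\qquad u_\e=w_\e\circ\beta.
\]
Then $\beta\in C^2(\R^d)$ is $1$-Lipschitz, it equals $\dist_\Sigma$ in $\Sigma_\delta$, and $|\beta|\ge\rho$ outside $\Sigma_\rho$ for every $\rho\le\delta$. Its Hessian is continuous with compact support, so
\[
\omega(\rho):=\rho+\sup_{|x-x'|\le3\rho}\|\nabla^2\beta(x)-\nabla^2\beta(x')\|\longrightarrow0\qquad\text{as }\rho\to0^+,
\]
where $\|\cdot\|$ is the operator norm. Finally, $u_\e\in C^2(\R^d)$ and $|u_\e|\le1$. Since $u_\e\to\chi_E$ pointwise off $\Sigma$, the convergence also holds in $L^1_{\rm loc}(\R^d)$.

\section{Expansion of the fractional Laplacian near the interface}\label{s:expansion}

In this section we estimate the first variation
\[
V_\e:=(-\Delta)^su_\e+\e^{-2s}W'(u_\e).
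\]

\begin{proposition}\label{p:expansion}
There is $\rho_0\in(0,\delta/2)$ such that, for all $\rho\in(0,\rho_0)$ and $\e\in(0,1)$,
\begin{align}
V_\e(x)&=O_\rho(1)&&\text{if }x\notin\Sigma_\rho,\label{eq:far}\\
V_\e(y+zN(y))&=\big(bH(y)+O(\omega(\rho))\big)\,\e^{1-2s}\eta(z/\e)+O_\rho(1)&&\text{if }y\in\Sigma,\ |z|<\rho.\label{eq:near}
\end{align}
\end{proposition}

\begin{proof}
\textsc{\underline{Step 1}: Subtracting the planar layer.}
Fix $x\in\R^d$ and put $z=\beta(x)$, $p=\nabla\beta(x)$. Rotate $p$ onto $|p|e_d$, and use the second-difference formula together with the first identity in \eqref{eq:moments}. This shows that the fractional Laplacian of $h\mapsto w_\e(z+p\cdot h)$ at $h=0$ is
\[
|p|^{2s}(-\partial_{zz})^sw_\e(z)=-|p|^{2s}\e^{-2s}W'(w_\e(z)).
\]
Subtracting this from $(-\Delta)^su_\e(x)$, we obtain
\begin{equation}\label{eq:identity}
V_\e(x)=\int_{\R^d}\big[w_\e(z+p\cdot h)-w_\e(\beta(x+h))\big]K(h)\,dh+(1-|p|^{2s})\,\e^{-2s}W'(w_\e(z)).
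\end{equation}
The integral converges absolutely, because the two arguments of $w_\e$ differ by $O(|h|^2)$. The bracket is at most $2$ in absolute value, so any part of the region $\{|h|\ge\rho/2\}$ contributes $O_\rho(1)$.

\textsc{\underline{Step 2}: Points away from the interface.}
Let $x\notin\Sigma_\rho$, so that $|z|\ge\rho$. The last term in \eqref{eq:identity} is $O_\rho(1)$ by \eqref{eq:decayW}. If $|h|<\rho/2$, both arguments of $w_\e$ lie in $[z-\rho/2,z+\rho/2]$, where $w_\e'\le C_\rho$ by \eqref{eq:decay}. Hence the bracket is at most $C_\rho|h|^2$ in absolute value, and \eqref{eq:far} follows.

\textsc{\underline{Step 3}: Trapping the layer.}
Let $x=y+zN(y)$ with $|z|<\rho$. Then $p=N(y)$, so the last term in \eqref{eq:identity} vanishes. Choose coordinates with $N(y)=e_d$ and write $h=(\xi,t)$. Let $A$ be the restriction of $\nabla^2\beta(y)$ to $T_y\Sigma=\R^{d-1}$, so that $\operatorname{tr}A=-H(y)$.

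Suppose that $|\xi|<\rho$ and $|t|<\rho$. By \eqref{eq:normal}, at the point $x+te_d$ the function $\beta$ has value $z+t$ and gradient $e_d$. We apply Taylor's formula at this point, with increment $(\xi,0)$. The segment involved stays within distance $3\rho$ of $y$, and therefore
\[
z+t+Q_-(\xi)\le\beta(x+h)\le z+t+Q_+(\xi),\qquad Q_\pm(\xi):=\tfrac12A\xi\cdot\xi\pm\omega(\rho)|\xi|^2.
\]
Since $w_\e$ is increasing, \eqref{eq:identity} gives
\begin{equation}\label{eq:trap}
J(Q_-)-C_\rho\le-V_\e(x)\le J(Q_+)+C_\rho,
\end{equation}
where
\[
J(Q):=\int_{|\xi|<\rho}\int_\R\big[w_\e(z+t+Q(\xi))-w_\e(z+t)\big]K(\xi,t)\,dt\,d\xi.
\]
Here $C_\rho$ accounts for the parts of the integrals in which $|\xi|\ge\rho$ or $|t|\ge\rho$.

\textsc{\underline{Step 4}: Translating the kernel.}
Let $Q=Q_\pm$. The bracket in $J(Q)$ equals $Q(\xi)\int_0^1w_\e'(z+t+\theta Q(\xi))\,d\theta$. Translating $t$ for fixed $\xi$ and $\theta$, we find
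\begin{equation}\label{eq:translated}
J(Q)=\int_0^1\int_\R w_\e'(z+t)\int_{|\xi|<\rho}Q(\xi)\,K(\xi,t-\theta Q(\xi))\,d\xi\,dt\,d\theta.
\end{equation}
Fubini's theorem applies, since $w_\e'$ is bounded and $|\xi|^2K$ is integrable on $\{|\xi|<\rho\}\times\R$.

For $|\xi|<\rho$ we have $|Q(\xi)|\le C|\xi|^2\le C\rho\,|(\xi,t)|$, so the vectors $(\xi,t-\theta Q(\xi))$ and $(\xi,t)$ have the same length up to a factor $1+O(\rho)$. If $\rho_0$ is small, it follows that $K(\xi,t-\theta Q(\xi))=(1+O(\rho))K(\xi,t)$. As $\rho\le\omega(\rho)$, this yields
\[
Q(\xi)\,K(\xi,t-\theta Q(\xi))=\big(\tfrac12A\xi\cdot\xi+O(\omega(\rho))|\xi|^2\big)K(\xi,t).
\]
Moreover, $\int_{|\xi|\ge\rho}|\xi|^2K(\xi,t)\,d\xi\le C_\rho$ uniformly in $t$, because $2s>1$. By \eqref{eq:moments}, the innermost integral in \eqref{eq:translated} therefore equals
\[
\big(-bH(y)+O(\omega(\rho))\big)|t|^{1-2s}+O_\rho(1).
\]
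Finally, $w_\e'\ge0$, $\int_\R w_\e'=2$ and $\int_\R w_\e'(z+t)|t|^{1-2s}\,dt=\e^{1-2s}\eta(z/\e)$. Hence
\[
J(Q_\pm)=\big(-bH(y)+O(\omega(\rho))\big)\,\e^{1-2s}\eta(z/\e)+O_\rho(1),
\]
and \eqref{eq:near} follows from \eqref{eq:trap}.
\end{proof}

\section{On the constant \texorpdfstring{$\kappa_\star$}{kappa}}\label{s:constant}

\begin{lemma}\label{l:constant}
We have $\kappa_\star\in(0,\infty)$ and, for every $\rho>0$,
\[
\lim_{\e\to0^+}\frac{b^2}{\ell_\e}\int_{-\rho/\e}^{\rho/\e}\eta^2\,dz=\kappa_\star.
\]
\end{lemma}

\begin{proof}
The function $\eta$ is positive. It is bounded, because $w'\in L^1\cap L^\infty$ and $0<2s-1<1$. For $z\neq0$ we write
\[
|z|^{2s-1}\eta(z)=\int_\R w'(r)\,|1-r/z|^{1-2s}\,dr.
\]
As $|z|\to\infty$, the integral over $\{|r|\le|z|/2\}$ tends to $\int_\R w'=2$ by dominated convergence. By \eqref{eq:decay} and the substitution $r=z\tau$, the remaining part is at most
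\[
C|z|^{-2s}\int_{|\tau|>1/2}|\tau|^{-1-2s}|1-\tau|^{1-2s}\,d\tau\le C|z|^{-2s}.
\]
Thus $\eta(z)^2=(4+o(1))|z|^{2-4s}$ as $|z|\to\infty$. If $s>3/4$, then $\eta\in L^2(\R)$. If $s=3/4$, then $\int_{-\rho/\e}^{\rho/\e}\eta^2\,dz=(8+o(1))\abs{\log\e}$. In both cases the claim follows from \eqref{eq:kappa}.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the first two steps we prove \eqref{eq:main} with $\overline\Omega$ in place of $\Omega$ on the right-hand side. These steps use no regularity of $\partial\Omega$. Fix $\rho\in(0,\rho_0)$.

\textsc{\underline{Step 1}: The first variation.}
By Proposition~\ref{p:expansion}, $|V_\e|\le v_\e+C_\rho$ in $\R^d$, where $v_\e=0$ outside $\Sigma_\rho$ and
\[
v_\e(y+zN(y))=b\big(|H(y)|+C\omega(\rho)\big)\,\e^{1-2s}\eta(z/\e)\qquad\text{for }y\in\Sigma,\ |z|<\rho.
\]
We have $\G_{s,\e}(u_\e,\Omega)=\e^{4s-3}\ell_\e^{-1}\|V_\e\|_{L^2(\Omega)}^2$, and $\e^{4s-3}\ell_\e^{-1}\to0$ for every $s\in[3/4,1)$. By the triangle inequality in $L^2(\Omega)$, the term $C_\rho$ does not contribute in the limit. Using \eqref{eq:tube} and Lemma~\ref{l:constant}, we get
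\[
\limsup_{\e\to0^+}\G_{s,\e}(u_\e,\Omega)\le\limsup_{\e\to0^+}\frac{\e^{4s-3}}{\ell_\e}\int_\Omega v_\e^2\,dx\le(1+C\rho)\,\kappa_\star\int_{\Sigma\cap\Omega_{2\rho}}\big(|H|+C\omega(\rho)\big)^2d\Hd.
\]
The family $u_\e$ does not depend on $\rho$, and $\bigcap_{\rho>0}\Omega_{2\rho}=\overline\Omega$. Letting $\rho\to0^+$, we conclude that
\begin{equation}\label{eq:G}
\limsup_{\e\to0^+}\G_{s,\e}(u_\e,\Omega)\le\kappa_\star\int_{\Sigma\cap\overline\Omega}H^2\,d\Hd.
\end{equation}

\textsc{\underline{Step 2}: The Allen--Cahn energy.}
This bound is essentially contained in \cite{SV12}; we give a direct proof for our family. Consider the rescaled density
\[
f_\e(x)=\frac14\int_{\R^d}|u_\e(x+\e h)-u_\e(x)|^2K(h)\,dh+W(u_\e(x)).
\]
For $a,r\in\R$ we have $|w(a+r)-w(a)|\le C\min\{1,|r|/(1+|a|)\}$. This follows from \eqref{eq:decay} if $|r|\le(1+|a|)/2$, and from $|w|\le1$ otherwise. As $\beta$ is $1$-Lipschitz,
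\begin{equation}\label{eq:increment}
|u_\e(x+\e h)-u_\e(x)|\le C\min\Big\{1,\frac{|h|}{1+|\beta(x)|/\e}\Big\}.
\end{equation}
Integrating the square of this bound against $K$ and using \eqref{eq:decayW}, we obtain
\begin{equation}\label{eq:density}
f_\e(x)\le C\big(1+|\beta(x)|/\e\big)^{-2s}.
\end{equation}
Every pair $(x,x')$ in the double integral defining $\F_{s,\e}$ belongs to $\Omega_\rho\times\R^d$ or to $(\Omega_\rho)^c\times\Omega$. On the latter set $|x-x'|\ge\rho$, so it contributes at most $C_\rho\e^{2s-1}$. By \eqref{eq:density}, we also have $\e^{-1}f_\e\le C_\rho\e^{2s-1}$ outside $\Sigma_\rho$. Therefore
\begin{equation}\label{eq:Fsplit}
\F_{s,\e}(u_\e,\Omega)\le\frac1\e\int_{\Omega_\rho\cap\Sigma_\rho}f_\e\,dx+C_\rho\e^{2s-1}.
\end{equation}
For fixed $y\in\Sigma$, $z\in\R$ and $h\in\R^d$, we have $u_\e(y+\e zN(y)+\e h)\to w(z+N(y)\cdot h)$ as $\e\to0^+$. By \eqref{eq:increment}, dominated convergence and \eqref{eq:moments}, it follows that $f_\e(y+\e zN(y))\to f(z)$. We now apply \eqref{eq:tube} to \eqref{eq:Fsplit}. By \eqref{eq:density}, the resulting integrand is at most $C(1+|z|)^{-2s}$, which is integrable on $\Sigma\times\R$. Dominated convergence then gives
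\[
\limsup_{\e\to0^+}\F_{s,\e}(u_\e,\Omega)\le(1+C\rho)\,\Hd(\Sigma\cap\Omega_{2\rho})\int_\R f\,dz.
\]
We let $\rho\to0^+$, use \eqref{eq:fc} and add \eqref{eq:G}. Denoting the left-hand side of \eqref{eq:main} by $\Lambda(E)$, we have proved that
\begin{equation}\label{eq:closure}
\Lambda(E)\le\int_{\partial E\cap\overline\Omega}\big(c_\star+\kappa_\star H_{\partial E}^2\big)\,d\Hd
\end{equation}
for every bounded open set $E$ with $\partial E\in C^2$.

\textsc{\underline{Step 3}: Removing the closure.}
Since $\partial\Omega\in C^1$, its inner unit normal $\nu$ is continuous. By mollifying a compactly supported continuous extension of $\nu$, we find $X\in C^\infty_c(\R^d;\R^d)$ with $X\cdot\nu>0$ on $\partial\Omega$. Let $\Phi_t$ be the flow of $X$. A trajectory that meets $\partial\Omega$ lies outside $\overline\Omega$ just before, and inside $\Omega$ just after. Hence $\Phi_t(\overline\Omega)\subset\Omega$ for all $t>0$. The sets $E^t=\Phi_{-t}(E)$ are bounded, open and of class $C^2$, and they satisfy
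\[
\partial E^t\cap\overline\Omega\subset\Phi_{-t}(\Sigma\cap\Omega).
\]
Let $J_t$ be the tangential Jacobian of $\Phi_{-t}$ on $\Sigma$. Applying \eqref{eq:closure} to $E^t$ and using the area formula, we get
\[
\Lambda(E^t)\le\int_{\Sigma\cap\Omega}\big(c_\star+\kappa_\star(H_{\partial E^t}\circ\Phi_{-t})^2\big)J_t\,d\Hd.
\]
As $t\to0^+$, the maps $\Phi_{\pm t}$ converge to the identity in $C^2$. Thus $J_t\to1$ and $H_{\partial E^t}\circ\Phi_{-t}\to H$ uniformly on $\Sigma$, and $\chi_{E^t}\to\chi_E$ in $L^1_{\rm loc}(\R^d)$. The $\Gamma$-limsup is lower semicontinuous by a diagonal argument (see \cite[Proposition 6.8]{DM93}). Consequently,
\[
\Lambda(E)\le\liminf_{t\to0^+}\Lambda(E^t)\le\int_{\Sigma\cap\Omega}\big(c_\star+\kappa_\star H^2\big)\,d\Hd=c_\star\Per(E,\Omega)+\kappa_\star\mathcal W(\partial E,\Omega).\qedhere
\]
\end{proof}

\end{document}
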